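\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\ind}{\mathbf{1}}

\title{Perfect sampling on the Bridge Graph\\ of every recurrent Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bridge Graph of a countable Markov chain is the union of the coalescing trajectories issued from one reference state at all integer times. It carries two stationary random measures, the Taboo and the Potential point processes, which replace the output of coupling from the past when the chain is null recurrent. Baccelli, Haji-Mirsadeghi and Khaniha sampled them exactly for monotone chains and left the general case open. This paper settles the question. For independent transitions, a single algorithm, which only calls a one-step simulator, samples the Taboo process of every irreducible recurrent chain exactly on any finite window. The same holds for the Potential process whenever it is finite. The exact range of such algorithms is also found: they can halt almost surely on an irreducible chain if and only if its Bridge Graph has sublinear width. This property is characterized in terms of two independent trajectories, and for simple random walk on $\ZZ^d$ it holds if and only if $d\le 4$. The width also determines the optimal running time for the Taboo process, up to polynomial changes of scale. For an arbitrary coupling of a recurrent chain, exact sampling is shown to be possible when the law of the coupling is computable, and impossible in general from a simulator alone.
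\end{abstract}

\section{Introduction}

Let $X$ be an irreducible Markov chain on a countable set $\cS$, realized by iterating i.i.d.\ random maps. If $X$ is positive recurrent, coupling from the past (CFTP) \cite{PW96} seeks an exact sample of its stationary distribution by applying the maps from further and further back in time. If $X$ is null recurrent, there is no such distribution. A substitute was found by Baccelli, Haji-Mirsadeghi and Khaniha \cite{BHK}. Fix a state $s$ and start a trajectory from $s$ at every integer time. These trajectories form the \emph{Bridge Graph} of \cite{BHM}. Counting the trajectories that occupy each state at time $0$ gives the \emph{Potential Point Process} (Potential PP). Counting only those that have not yet come back to $s$ gives the \emph{Taboo Point Process} (Taboo PP). Both are steady states of measure-valued dynamics, and the mean of the Taboo PP is the invariant measure of $X$.

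The Taboo mass of a state comes from finitely many trajectories. To simulate it, one must also decide when to stop looking for older ones. A stopping rule is given in \cite{BHK} for stochastically monotone chains with minimal state $s$, and it is asked there whether the two point processes can be perfectly sampled in general.

The positive recurrent theory suggests a negative answer. Classical CFTP requires uniform ergodicity \cite{FT}. The stationary distribution of an unknown finite chain can be sampled from a simulator \cite{AGT,LW,PW98}, but Asmussen, Glynn and Thorisson \cite{AGT} proved that no algorithm does so for all positive recurrent chains on a countably infinite space.

The first aim of this work is to show that the answer is nevertheless positive. When distinct trajectories move independently until they meet, one algorithm samples the Taboo PP of every recurrent chain. It needs no order on $\cS$, no drift condition, no bound on return times and no knowledge of the transition probabilities. A variant samples the Potential PP, together with the part of the Bridge Graph that produces it.

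The second aim is to identify what makes this possible. It is not recurrence, but the fact that $n$ consecutive trajectories occupy $o(n)$ distinct states. This condition, called \emph{sublinear width}, is shown to be necessary and sufficient, and the rate at which it holds governs the cost of sampling. It covers some transient chains, such as simple random walk on $\ZZ^3$ and $\ZZ^4$, and it fails on $\ZZ^5$. That $4$ is the critical dimension for coalescing particles with a point source was predicted in the physics literature \cite{CRL,Kra}.

Three estimates carry the proofs. A mass transport argument bounds the memory of the Bridge Graph by its width, a quantity that can be measured by forward simulation. A vacancy estimate gives a lower bound on the probability of each outcome, of a form that can be tested by simulation. A perturbation estimate shows that the law of the Taboo PP is sensitive, in proportion to the width, to transitions too rare to be observed. The first two estimates play the roles of continuity and polynomial boundedness in the theory of Bernoulli factories \cite{KO,NP,PS}. Those works treat a given function of finitely many unknown coins, whereas the unknown here is an infinite transition matrix. The only result used from that theory is Huber's linear factory \cite{Hub}.

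Definitions and statements are collected in Section~\ref{sec:main}. Section~\ref{sec:renewal} examines the Renewal Markov Chain, where the obstacles are already visible. Section~\ref{sec:general} establishes the required properties of a general Bridge Graph. The samplers are built in Section~\ref{sec:sampling}, and the converse is proved in Section~\ref{sec:lower}. Section~\ref{sec:walk} treats random walks. The appendix contains the Bernoulli factory step.

\section{Main Definitions and Results}\label{sec:main}

Throughout, $\cS$ is countably infinite, $s\in\cS$ is fixed (it is denoted by $s^*$ in \cite{BHK}), and $P=(p(x,y))$ is an irreducible transition matrix on $\cS$. Write $T_x=\inf\{i\ge1:X_i=x\}$.

A \textbf{coupling} is an i.i.d.\ sequence $(f_t)_{t\in\ZZ}$ of random maps from $\cS$ to $\cS$ with $\PP(f_t(x)=y)=p(x,y)$. It is \textbf{totally independent} if the variables $f_t(x)$ are also independent in $x$. The \textbf{Doeblin Graph} has vertex set $\ZZ\times\cS$ and an edge from each $(t,x)$ to $(t+1,f_t(x))$. The set $\ZZ\times\{s\}$ is its \textbf{time axis}. Let $(\Gamma^t_u)_{u\ge t}$ be the sequence of states along the path issued from $(t,s)$. The \textbf{Bridge Graph} is the union of these paths.

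\begin{definition}[\cite{BHK}]
The vertex $(t,s)$, $t\le 0$, is a \textbf{$*$-descendant} of $(0,y)$, of \textbf{age} $-t$, if $\Gamma^t_0=y$. It is a \textbf{taboo} $*$-descendant if moreover $\Gamma^t_u\ne s$ for $t<u\le 0$. The \textbf{Potential PP} $\pi$ and the \textbf{Taboo PP} $\tau$ assign to $y$ the number of $*$-descendants and of taboo $*$-descendants of $(0,y)$, respectively.
\end{definition}

The mean $\sigma(y)=\EE\tau(y)$ is the expected number of visits to $y$ before time $T_s$, starting from $s$. It is positive and finite, and $\sigma$ is the invariant measure when $P$ is recurrent. The measure $\pi$ is locally finite when $P$ is transient, since its mean is the Green function. By \cite{BHK}, it is also locally finite when $P$ is aperiodic and null recurrent and the coupling is totally independent.

A \textbf{window} is a finite set $F\subset\cS$ containing $s$. Let $G_F$ be the union of the paths, up to time $0$, of all $*$-descendants of the vertices of $\{0\}\times F$. This graph is finite if and only if $\pi(F)<\infty$. It determines the restrictions $\tau|_F$ and $\pi|_F$.

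\begin{definition}
For $n\ge1$, let $S_n=\{\Gamma^{-a}_0:0\le a<n\}$. The \textbf{width} of the Bridge Graph is $w(n)=\EE|S_n|$. Set $\kappa(n)=w(n)/n$. The width is \textbf{sublinear} if $\kappa(n)\to0$.
\end{definition}

The sets $S_n$ increase to the $S$-set of \cite{BHK}.

\begin{definition}
A \textbf{simulator} of $P$ returns, each time it is called at a state $x$, a fresh sample of $p(x,\cdot)$. A \textbf{universal sampler} is an algorithm with the following property. It receives a window $F$, and it has access to fair random bits and to a simulator. Whenever $P$ is irreducible, aperiodic and null recurrent, it halts a.s.\ and its output has the law of $\tau|_F$ under the totally independent coupling. Its number of calls to the simulator is denoted by $Q$.
\end{definition}

A universal sampler can be run with the simulator of any chain. For two trajectories $X$ and $Y$, let
\[
\Lag(X,Y)=\{i-i' : i,i'\ge0,\ X_i=Y_{i'}\}
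\]
be the set of time lags at which they meet. The main result is the following.

\begin{theorem}\label{thm:main}
There exists a universal sampler $\mathcal A$ such that, for every irreducible $P$ with the totally independent coupling, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The Bridge Graph has sublinear width.
\item A.s., every connected component of the Bridge Graph contains infinitely many vertices of the time axis.
\item If $X,Y$ are independent copies of the chain started at $s$, then $\EE\big[|\Lag(X,Y)|;\,X,Y\in\cT\big]=\infty$ for every measurable set of trajectories $\cT$ with $\PP(X\in\cT)>0$.
\item For every window $F$, $\mathcal A$ halts a.s.\ and its output has the law of $\tau|_F$.
\item For some window $F\ne\{s\}$, some universal sampler halts a.s.
\end{enumerate}
These statements hold for every recurrent chain. When they hold, a second algorithm, which also uses only the simulator, returns an exact sample of $G_F$, and hence of $(\tau|_F,\pi|_F)$, for every window such that $\pi(F)<\infty$ a.s.
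\end{theorem}

\begin{corollary}\label{cor:walk}
For simple random walk on an infinite, connected, locally finite, vertex-transitive graph, the statements of Theorem~\ref{thm:main} hold if and only if the ball of radius $r$ has $O(r^4)$ vertices. On $\ZZ^d$, they hold if and only if $d\le4$.
\end{corollary}

The width controls the cost from both sides.

\begin{theorem}\label{thm:cost}
Let $P$ be irreducible, with the totally independent coupling, and let $F$ be a window containing a state $y\ne s$.
\begin{enumerate}[label=(\alph*)]
\item Every universal sampler satisfies
\[
\EE[Q\wedge n]\ \ge\ \frac{w(n)}{11\lceil 12\sigma(y)\rceil},\qquad n\ge2 .
\]
\item If the width is sublinear, there is a constant $C=C(P,F)$ such that $\mathcal A$ satisfies
\[
\PP(Q>n^{17})\ \le\ C\,\kappa(n)^{1/(16|F|^2)},\qquad n\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
It follows that some universal sampler has a cost with a finite moment of positive order if and only if $w(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$, and $\mathcal A$ is then such a sampler. For an aperiodic null recurrent chain the $S$-set is infinite \cite{BHK}, so every universal sampler has infinite mean cost. The exponents in (b) have not been optimized, and $\mathcal A$ is not proposed as a practical implementation.
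\end{remark}

For other couplings, the answer depends on the information available. Call a coupling \textbf{computable} if the probabilities $\PP(f_0(x_1)=y_1,\dots,f_0(x_k)=y_k)$ can be computed to any prescribed precision.

\begin{theorem}\label{thm:coupling}
\begin{enumerate}[label=(\alph*)]
\item For every computable coupling with sublinear width, in particular for every computable coupling of a recurrent chain, $\tau|_F$ can be sampled exactly. So can $G_F$, if it is a.s.\ finite.
\item No algorithm whose only information is a finite number of independent copies of $f_0$, drawn on demand, samples $\tau|_F$ for all windows and all couplings of aperiodic null recurrent chains.
\end{enumerate}
\end{theorem}

All the positive results rest on the next inequality. For $y\ne s$, let $\gamma(y)=\PP_y(T_s<T_y)$, which is positive by irreducibility, and let $\gamma(s)=1$. Let $B_u(y,n)$ be the event that, for some $t\le u-n$, one has $\Gamma^t_u=y$ and $\Gamma^t_v\ne s$ for $t<v<u$. For $y\ne s$, the event $B_0(y,n)$ says that $(0,y)$ has a taboo $*$-descendant of age at least $n$.

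\begin{theorem}\label{thm:memory}
For every coupling, every $y\in\cS$ and every $n\ge1$,
\[
\PP(B_0(y,n))\le \kappa(n)/\gamma(y).
\]
\end{theorem}

\section{Renewal Bridge Graph}\label{sec:renewal}

Let $\cS=\mathbb N$ and $s=0$. Let $(\eta_t)$ be i.i.d.\ positive integers with infinite mean and $p_i=\PP(\eta_0=i)>0$ for all $i\ge1$. The maps $f_t(0)=\eta_t-1$ and $f_t(x)=x-1$ for $x\ge1$ define the Renewal Markov Chain of \cite{BHK}. It is aperiodic and null recurrent, and the coupling is totally independent. For $y\ge1$,
\begin{equation}\label{eq:renewal}
\tau(y)=\sum_{a\ge1}\ind\{\eta_{-a}=a+y\}.
\end{equation}

The monotone algorithm of \cite{BHK} reads the maps backwards until they determine the answer. No algorithm of that kind can work in general.

\begin{proposition}
Let $\mathcal F_n=\sigma(f_{-1},\dots,f_{-n})$ and $y\ge1$. There is no a.s.\ finite stopping time $N$ of this filtration for which $\tau(y)$ or $\pi(y)$ is $\mathcal F_N$-measurable.
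\end{proposition}

\begin{proof}
Otherwise, on some event $\{N=n\}$ of positive probability, this multiplicity would equal a finite $\mathcal F_n$-measurable variable. But it is at least the sum of the terms $a>n$ in \eqref{eq:renewal}, which is unbounded and independent of $\mathcal F_n$.
\end{proof}

A sampler may instead generate the age of the oldest descendant directly, with the correct law.

\begin{example}
This uses von Neumann's comparison method \cite{vN}. Draw copies $\eta^1,\eta^2,\dots$ of $\eta_0$, and let $R$ be the length of the initial strictly increasing run. Then $\PP(\eta^1=i,R>r)$ equals $p_i$ times the $r$-th elementary symmetric function of $(p_{i'})_{i'>i}$. Taking the alternating sum over $r\ge0$ gives
\[
\PP(\eta^1=i,\ R\text{ odd})=p_i\prod_{i'>i}(1-p_{i'}).
\]
For $i=a+y$, this is the probability that the last nonzero term of \eqref{eq:renewal} has index $a$. So if $R$ is odd and $\eta^1>y$, set $a=\eta^1-y$, and return $1$ plus a fresh sample of the first $a-1$ terms. Otherwise return $0$. The result has the law of $\tau(y)$.
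\end{example}

The same chain yields the obstruction for general couplings.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}(b)]
Let $\mu$ be the law of the renewal map. Let $\mu'$ be the law of a map which is drawn from $\mu$ with probability $1/2$ and is the shift $x\mapsto x+1$ otherwise. The chain associated with $\mu'$ moves as a simple random walk away from $0$. It is irreducible, aperiodic and null recurrent.

Fix $y\ge1$. Under $\mu'$, put $x_0=y$, and put $x_a=x_{a-1}-1$ if $f_{-a}$ is the shift and $x_a=x_{a-1}+1$ otherwise. As long as $x_{a-1}\ge1$, one has $f_{-a}(x_a)=x_{a-1}$. Since $(x_a)$ is a simple random walk, it reaches $0$. Hence $\tau(y)\ge1$ a.s.

Under $\mu$, on the other hand, $\PP(\tau(y)=0)=\prod_{a\ge1}(1-p_{a+y})>0$. So, for some $n$, a correct algorithm returns $\tau(y)=0$ with positive probability after drawing at most $n$ maps. Since $\mu^{\otimes n}\le2^n\mu'^{\otimes n}$, it also does so under $\mu'$, which is a contradiction.
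\end{proof}

\section{Properties of the Bridge Graph of a General Markov Chain}\label{sec:general}

\subsection{Width and Memory}

In this subsection the coupling is arbitrary. The mass transport principle \cite{AL} is used on $\ZZ$: for a nonnegative transport that commutes with time shifts, the mean mass sent by $0$ equals the mean mass received by $0$. Define the \textbf{merging time} of the path issued from $(t,s)$ by
\[
\zeta_t=\inf\{i\ge1:\Gamma^t_{t+i}=\Gamma^{t'}_{t+i}\text{ for some }t<t'\le t+i\}.
\]
Call $t$ a \textbf{survivor} if $\zeta_t=\infty$. The paths of two survivors never meet.

\begin{lemma}\label{lem:width}
One has $w(n)=\EE[\zeta_0\wedge n]$. Hence $\kappa(n)\ge1/n$, and $\kappa(n)$ decreases to $\PP(\zeta_0=\infty)$. Statements (i) and (ii) of Theorem~\ref{thm:main} are equivalent, and they hold if $P$ is recurrent.
\end{lemma}

\begin{proof}
Count each point of $S_n$ through its youngest $*$-descendant. The vertex $(-a,s)$ is the youngest $*$-descendant of $(0,\Gamma^{-a}_0)$ exactly when $\zeta_{-a}>a$. Thus $w(n)=\sum_{a<n}\PP(\zeta_0>a)=\EE[\zeta_0\wedge n]$. A path that returns to $s$ meets the path issued there, so $\zeta_0<\infty$ a.s.\ in the recurrent case.

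An integer $t$ is a survivor exactly when $(t,s)$ is the last axis vertex of its component. A component with finitely many axis vertices therefore contains a survivor. Conversely, let each axis vertex send unit mass to the last axis vertex of its component, if there is one. The mean mass received is at most $1$. So a.s.\ every component with a survivor has finitely many axis vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
If $y=s$, let $B'_u=B_u(y,n)$. If $y\ne s$, let $B'_u$ be the event that $B_u(y,n)$ occurs and that the path issued from $(u,y)$ reaches the axis before it revisits the state $y$. The event $B_u(y,n)$ depends only on the maps $f_v$ with $v<u$. In both cases, therefore, $\PP(B'_u)=\gamma(y)\PP(B_0(y,n))$. On $B'_u$, let $t(u)$ be the largest $t$ as in the definition of $B_u(y,n)$.

Suppose that $B'_u$ and $B'_{u'}$ both occur, with $u<u'$. Then $\Gamma^{t(u)}$ and $\Gamma^{t(u')}$ share no vertex before time $u$. Indeed, if they did, one would have $t(u')<u$ and $\Gamma^{t(u')}_u=\Gamma^{t(u')}_{u'}=y$. The path $\Gamma^{t(u')}$ would then visit $s$ at a time in $[u,u')$, contrary to the choice of $t(u')$.

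In particular, $u\mapsto t(u)$ is injective. By mass transport, its image $R$ satisfies $\PP(0\in R)=\PP(B'_0)$. If $t(u)\in(-n,0]$, then $u\ge1$. So the paths issued from $R\cap(-n,0]$ are at distinct states at time $0$. This gives $n\,\PP(B'_0)=\EE|R\cap(-n,0]|\le w(n)$.
\end{proof}

The two sampling problems will be treated together. Fix a window $F$ and $\iota\in\{0,1\}$.
\begin{itemize}
\item If $\iota=0$, the \textbf{target} is $Z=\tau|_F$, and the \textbf{relevant} vertices are the taboo $*$-descendants of $\{0\}\times F$.
\item If $\iota=1$, the target is $Z=G_F$, assumed a.s.\ finite, and all $*$-descendants of $\{0\}\times F$ are relevant.
\end{itemize}
Let $\nu$ be the law of $Z$, which takes values in a countable set. Let $A$ be the largest age of a relevant vertex; it is a.s.\ finite. Let $A_n$ and $Z_n$ be defined in the same way as $A$ and $Z$, using only the relevant vertices of age less than $n$. They are functions of the paths $\Gamma^{-a}$, $0\le a<n$, up to time $0$, and can be generated with at most $n^2$ evaluations of the maps. If $A<n$, then $(A_n,Z_n)=(A,Z)$. Finally, put
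\[
g=\sum_{y\in F\setminus\{s\}}\frac1{\gamma(y)},\qquad \gamma_j(y)=\PP_y(T_s<T_y,\ T_s\le j).
\]

\begin{proposition}\label{prop:trunc}
For $1\le m\le j$, $n\ge2j$ and every $z$,
\[
\PP(Z=z,A<m)\ \le\ \PP(Z_n=z,A_n<m)\ \le\ \nu(z)+(\iota m+g)\kappa(j).
\]
If $\iota=0$, then also $\PP(A\ge j)\le g\kappa(j)$.
\end{proposition}

\begin{proof}
The first inequality is clear. The last assertion follows from Theorem~\ref{thm:memory}, because $(0,s)$ is its own only taboo $*$-descendant. For the second inequality, it suffices to show that $\PP(A_n<m,A\ge n)\le(\iota m+g)\kappa(j)$. For $\iota=0$, this follows from the last assertion.

Let $\iota=1$, and suppose that $A_n<m$ and $A\ge n$. On the path of a relevant vertex of age at least $n$, let $(t,s)$ be the last axis vertex with $t\le-m$. It is relevant, so $t\le-n$. If the path meets the axis again by time $0$, then $B_u(s,j)$ occurs for some $u\in(-m,0]$. Otherwise $B_0(y,j)$ occurs for some $y\in F\setminus\{s\}$. Theorem~\ref{thm:memory} and a union bound conclude the proof.
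\end{proof}

\subsection{Width and the Lags of Two Trajectories}

For the rest of Section~\ref{sec:general}, the coupling is totally independent. The following standard observation, which also underlies Wilson's algorithm \cite{Wil}, will be called the \textbf{resampling principle}. Suppose that a bounded number of edges are revealed one at a time, where the choice of the next vertex and the decision to stop depend only on the edges already seen. Given the revealed edges, the other edges are independent and have their original laws. Now let a family of finite paths be chosen as a function of the revealed edges. The conditional probability that the Doeblin Graph contains a path of this family using no revealed edge is at most the probability that an independent Doeblin Graph contains a path of the family. To see this, replace the revealed edges by fresh ones.

The first application is a weak form of the negative correlation of coalescing walks \cite{Arr}.

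\begin{lemma}\label{lem:second}
$\EE|S_n|^2\le3w(n)^2$.
\end{lemma}

\begin{proof}
Let $x\ne x'$. Reveal $\Gamma^0,\Gamma^{-1},\dots,\Gamma^{-n+1}$ up to time $0$, and stop as soon as one of them ends in $\{x,x'\}$. If it ends at $x$, a path ending at $(0,x')$ can use no revealed edge, and symmetrically. By the resampling principle, $\PP(x,x'\in S_n)\le2\,\PP(x\in S_n)\PP(x'\in S_n)$. Summing gives $\EE|S_n|^2\le w(n)+2w(n)^2$, and $w(n)\ge1$.
\end{proof}

The next criterion is in the spirit of the energy criteria for intersections of Markov chains; see \cite{LPS} and the references there.

\begin{proposition}\label{prop:lag}
Statements (i) and (iii) of Theorem~\ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
Suppose first that (i) fails, so that $\theta=\PP(\zeta_0=\infty)>0$. Take $X$ independent of the Doeblin Graph, and identify it with the set of vertices $(i,X_i)$. Let $\varphi(X)$ be the conditional probability, given $X$, that no path $\Gamma^t$ with $t\ge1$ meets $X$. This event depends only on the edges issued from vertices outside $X$. Hence $\PP(\zeta_0=\infty\mid\Gamma^0)=\varphi(\Gamma^0)$, and $\EE\varphi(X)=\theta$. Let $N$ be the number of survivors $t\ge1$ whose path meets $X$. By stationarity,
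\begin{equation}\label{eq:lag}
\EE[N\mid X]=\EE\big[\varphi(Y)\,|\Lag(X,Y)\cap[1,\infty)|\ \big|\ X\big].
\end{equation}

Fix $X$ and a horizon $h$. Reveal $\Gamma^1,\dots,\Gamma^h$ in turn, each until it reaches $X$ or time $h$. Call $t$ an \emph{entry} if $\Gamma^t$ reaches $X$ in this exploration without using a previously revealed edge. By the resampling principle, at the start and after each entry, the conditional probability of a further entry is at most $1-\varphi(X)$. So the mean number of entries is at most $1/\varphi(X)$. Every path $\Gamma^t$ that meets $X$ by time $h$ first meets it at the same vertex as some entry. Distinct survivors meet $X$ at distinct vertices. Letting $h\to\infty$ gives $\varphi(X)\EE[N\mid X]\le1$, with the convention $0\cdot\infty=0$. By \eqref{eq:lag} and the symmetry between $X$ and $Y$,
\[
\EE\big[\varphi(X)\varphi(Y)\,|\Lag(X,Y)|\big]\le3 .
\]
Thus (iii) fails for $\cT=\{\varphi\ge\theta/2\}$.

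Conversely, suppose that $b=\PP(X\in\cT)>0$ and that $\mathcal E=\EE[|\Lag(X,Y)|;X,Y\in\cT]$ is finite. Call a finite trajectory \emph{good} if, given any of its initial segments, the conditional probability of $\cT$ is at least $b/2$. By optional stopping, the probability that $X\in\cT$ and that some initial segment of $X$ is not good is at most $b/2$. So a trajectory of any given length is good with probability at least $b/2$.

Let $W(x)$ be the number of $a\in[0,n)$ such that $\Gamma^{-a}$ is good up to time $0$ and $\Gamma^{-a}_0=x$. Then $\EE\sum_xW(x)\ge nb/2$. Two paths move as independent copies of the chain until they first meet. If two independent copies are both good at their meeting time, then both belong to $\cT$ with conditional probability at least $b^2/4$. Therefore
\[
\EE\sum_xW(x)^2\le\frac4{b^2}\sum_{0\le a,a'<n}\PP\big(a-a'\in\Lag(X,Y);\ X,Y\in\cT\big)\le\frac{4n\mathcal E}{b^2}.
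\]
Since $W$ is supported on $S_n$, the Cauchy--Schwarz inequality gives $(nb/2)^2\le w(n)\cdot4n\mathcal E/b^2$. So $\kappa(n)\ge b^4/(16\mathcal E)$ for all $n$, and (i) fails.
\end{proof}

\subsection{A Vacancy Estimate}

In the proof of Theorem~\ref{thm:coupling}(b), an outcome was possible for one coupling and impossible for another that could produce the same observations. The next proposition excludes this in the totally independent case. Its bound depends on the chain through a single number $q$.

\begin{proposition}\label{prop:vacancy}
Let $K\ni s$ be a set of $k$ states, let $m,\ell\ge1$, and put $q=\min_{x\in K}\PP_x(T_s\le\ell)$. Let $H_n$ be the event that no path leads from an axis vertex $(t,s)$ with $t\le-n$ to $(-m,0]\times K$ without passing through an intermediate axis vertex. If $n\ge m+k\ell$, then
\[
\PP(H_n)\ \ge\ \Big(\frac q{2k\ell^2}\Big)^{3k(m+k\ell)} .
\]
\end{proposition}

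\begin{proof}
The events $H_n$ increase with $n$, so one may take $n=m+k\ell$. Assume $q>0$, and put $\theta=q/(2k\ell^2)\le1/2$ and $T_K=\inf\{i\ge1:X_i\in K\}$.

\emph{Step 1: routes to $s$.} Call $(x,i,x')\in K\times\{1,\dots,\ell\}\times K$ \emph{likely} if $\PP_x(T_K=i,X_i=x')\ge\theta$. On $\{T_s\le\ell\}$, the chain started at $x\in K$ reaches $s$ through at most $\ell$ excursions from $K$, each of length at most $\ell$. The probability that one of the first $\ell$ excursions has length at most $\ell$ and corresponds to a triple that is not likely is at most $\ell\cdot k\ell\theta=q/2$. So some sequence of likely triples leads from $x$ to $s$. For each $x\in K\setminus\{s\}$, choose the first triple $(x,i_x,r(x))$ of such a sequence with the fewest triples. Iterating $r$ leads to $s$ in at most $k-1$ steps.

\emph{Step 2: itineraries.} Attach to each vertex $v=(t,x)\in\ZZ\times K$ an independent copy of the chain, started at $x$ and stopped at $T_K$. Call it the itinerary of $v$. Let $e(v)=(t+T_K,X_{T_K})$ be its endpoint, which is given the time $+\infty$ if $T_K=\infty$.

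Fix $N\ge n$. Release a particle at each $(t,s)$ with $-N\le t\le-n$, and remove it when it next reaches the axis. Particles at the same vertex form a group. A group that is released at $v$, or that arrives at an off-axis vertex $v\in\ZZ\times K$, starts to follow the itinerary of $v$. Groups that meet outside $K$ merge and keep one of their itineraries, chosen according to a fixed ordering of $\ZZ\times K$.

At each time, distinct groups read unused steps of distinct itineraries, so they move independently according to $P$. The particles thus have the joint law of the corresponding paths of the Doeblin Graph, stopped at their first return to the axis. By induction on time, every vertex of $\ZZ\times K$ that they visit belongs to a sequence $v,e(v),e(e(v)),\dots$ that starts at a release vertex $v$ and is stopped at its next axis vertex.

\emph{Step 3: a sufficient event.} Consider the following conditions.
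\begin{enumerate}[label=(\alph*)]
\item $e(t,x)=(t+i_x,r(x))$ for all $-n<t<0$ and $x\in K\setminus\{s\}$.
\item For all $t\le-n$ and $x\in K$, the time of $e(t,x)$ is not in $(-n+\ell,0]$.
\end{enumerate}
Assume both, and consider a stopped sequence as in Step 2. By (b), its first term with time greater than $-n$, if any, has time either positive or at most $-n+\ell$. In the second case, (a) brings the sequence to the axis by time $-n+k\ell=-m$. In neither case does it visit $(-m,0]\times K$.

Conditions (a) and (b) are independent, and (a) has probability at least $\theta^{kn}$. For $v=(t,x)$ with $t\le-n$, let $p_v$ be the probability that $v$ violates (b). Then $p_v\le1-q\le1-\theta$. For each $x$, a given value of $T_K$ causes a violation for at most $n$ values of $t$, so $\sum_vp_v\le kn$. By concavity of $\log(1-p)$, one has $1-p\ge\theta^{p/(1-\theta)}\ge\theta^{2p}$ on $[0,1-\theta]$. Hence (b) has probability at least $\theta^{2kn}$.

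So, with probability at least $\theta^{3kn}$, none of the stopped paths issued from times in $[-N,-n]$ visits $(-m,0]\times K$. Let $N\to\infty$.
\end{proof}

Return to the target $Z$. Let $\mathcal W_n$ be the $\sigma$-field generated by the paths $\Gamma^{-a}$, $0\le a<n$, up to time $0$. Let $K_n$ consist of $F$ and of the states visited, up to time $0$, by the paths of the relevant vertices of age less than $n$.

\begin{corollary}\label{cor:closing}
Let $j\ge|F|+2$, $n=3j^3$ and $q=\min_{x\in K_n}\PP_x(T_s\le2j)$. On the event $\{A_n<j\}$, one has $|K_n|\le j^2$ and
\[
\PP(A<n\mid\mathcal W_n)\ \ge\ \Big(\frac q{8j^4}\Big)^{9j^5}.
\]
\end{corollary}

\begin{proof}
On this event, $|K_n|\le j(j+1)/2+|F|\le j^2$. Reveal the paths that generate $\mathcal W_n$. Suppose that $A\ge n$, and take the youngest relevant vertex of age at least $n$. Its path has no other axis vertex at a time $\le-n$. Follow this path up to the first vertex $v$ that lies on a revealed path or has time $0$. All axis vertices with times in $(-n,0]$ lie on revealed paths. So this segment uses no revealed edge and has no intermediate axis vertex.

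If $v$ has time $0$, then $v\in\{0\}\times F$. Otherwise, consider a revealed path through $v$ and its last axis vertex up to and including $v$. That vertex is relevant, for either value of $\iota$, and its age is less than $n$, hence less than $j$. In both cases $v\in(-j,0]\times K_n$.

The claim now follows from the resampling principle and from Proposition~\ref{prop:vacancy} with $m=j$, $\ell=2j$ and $k\le j^2$. Indeed, $m+k\ell\le3j^3$ and $2k\ell^2\le8j^4$.
\end{proof}

\section{Perfect Sampling of the Taboo and Potential PPs}\label{sec:sampling}

In this section the width is assumed to be sublinear. The samplers use the following classical form of inversion (see \cite{Dev}), called here the \textbf{filling procedure}. Let $0=L_0\le L_1\le\cdots$ be finitely supported functions on the set of possible values of $Z$. At step $j$, for each $z$, lay an interval of length $L_j(z)-L_{j-1}(z)$ with label $z$ on $[0,\infty)$, immediately after the intervals already laid. Let $U$ be independent and uniform on $[0,1]$. As soon as $U$ is covered, stop and return the label of its interval. If $L_j\uparrow\nu$, the procedure halts a.s.\ and its output has law $\nu$. All lengths below are rational, so a.s.\ only finitely many bits of $U$ are read.

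\subsection{Computable Couplings}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}(a)]
By Proposition~\ref{prop:trunc}, letting first $j$ and then $m$ tend to infinity,
\[
\nu(z)=\sup_{1\le m\le j}\Big[\PP(Z_{2j}=z,A_{2j}<m)-\Big(\iota m+\sum_{y\in F\setminus\{s\}}\frac1{\gamma_j(y)}\Big)\kappa(j)\Big]^+,
\]
with $1/0=\infty$. Each probability in this formula, as well as each $\PP(|S_j|=i)$, is that of an event decided by a bounded number of evaluations of the maps. The probabilities of such an event and of its complement are both sums of computable sequences of nonnegative terms. They add up to $1$, so they can be computed to any precision. One can therefore compute rational, finitely supported functions $L_j\uparrow\nu$ and apply the filling procedure. Recurrent chains have sublinear width by Lemma~\ref{lem:width}.
\end{proof}

\subsection{A Sampler with Small Relative Error}

From now on the coupling is totally independent, and only the simulator is available. The quantities in the last formula can be estimated, but an estimate may be wrong. The probability of a harmful error concerning $z$ must be small compared with the unknown number $\nu(z)$, which may even be zero. For this reason $z$ is considered only after it has passed a test whose success probability is at most a known multiple of $\nu(z)$.

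Fix a rational $\delta\in(0,1)$. For $j\ge|F|+2$, put
\[
n=3j^3,\qquad D=9j^5,\qquad \Lambda_j=j(8j^{12})^D,\qquad N_j=j^2\big\lceil\log_2(4j^22^j\Lambda_j/\delta)\big\rceil .
\]
A \textbf{trial} of order $j$ generates $Z_n$, $A_n$ and $K_n$. If $A_n<j$, it then runs $j^8$ independent copies of the chain for $2j$ steps from each $x\in K_n$. It \textbf{certifies} the value $Z_n$ if $A_n<j$ and, for each $x\in K_n$, at least $D$ of these copies satisfy $T_s\le2j$.

\medskip
\noindent\textbf{Algorithm $\mathcal A_\delta$.} Set $L_j=0$ for $j<|F|+2$. For $j\ge|F|+2$, perform the following stage with fresh randomness.
\begin{enumerate}
\item Run $j$ independent trials of order $j$.
\item Using $N_j$ new independent samples, compute the empirical means
\begin{itemize}
\item $\hat u(z,m)$ of $\ind\{Z_n=z,A_n<m\}$, for each $z$ certified in step 1 and each $1\le m\le j$;
\item $\hat\kappa$ of $|S_j|/j$;
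\item $\hat\gamma(y)$ of $\ind\{T_s<T_y,\ T_s\le j\}$ under $\PP_y$, for each $y\in F\setminus\{s\}$.
\end{itemize}
\item Put $\hat g=\sum_{y\in F\setminus\{s\}}1/(\hat\gamma(y)-1/j)^+$. For each certified $z$, put
\[
b_j(z)=\max_{1\le m\le j}\big[\hat u(z,m)-1/j-(\iota m+\hat g)(\hat\kappa+1/j)\big]^+,
\]
and put $b_j(z)=0$ for the other $z$.
\item Put $L_j=\max(L_{j-1},b_j)$ and perform step $j$ of the filling procedure.
\end{enumerate}

Step 1 makes $O(j^{12})$ calls. Since $N_j=O(j^8\log(2/\delta))$ and one sample of all the variables in step 2 costs $O(j^6)$ calls, the stages up to $j$ make
\begin{equation}\label{eq:calls}
O\big(j^{15}\log(2/\delta)\big)
\end{equation}
calls in total. For the analysis, the stages are continued forever, independently of $U$. Let $J$ be the stage at which $U$ is covered, and let $L_\infty=\lim_j L_j$.

Say that stage $j$ \textbf{fails} if one of its empirical means differs from its expectation by more than $1/j$. There are at most $2j^2$ such means. By Hoeffding's inequality,
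\begin{equation}\label{eq:fail}
\PP(\text{stage $j$ fails}\mid\text{step 1 of stage $j$})\le4j^2e^{-2N_j/j^2}\le\delta\,2^{-j}/\Lambda_j .
\end{equation}
If stage $j$ does not fail, then $\hat g\ge g$ and $\hat\kappa+1/j\ge\kappa(j)$. Proposition~\ref{prop:trunc} then gives
\begin{equation}\label{eq:below}
b_j(z)\le\nu(z)\quad\text{for all }z.
\end{equation}

Put $\Psi(\eta)=\sum_z\min(\nu(z),\eta)$. By dominated convergence, $\Psi(\eta)\to0$ as $\eta\downarrow0$.

\begin{lemma}\label{lem:halt}
There is $j_1=j_1(P,F)$ such that, for all $\delta$, all $j\ge j_1$ and all $1\le m\le j$,
\begin{equation}\label{eq:halt}
\PP(J>j)\le\EE\sum_z(\nu(z)-b_j(z))^+\le\frac3j+2\,\PP(A\ge m)+2\,\Psi\big((2+3\iota m+6g)\kappa(j)\big).
\end{equation}
Consequently, $J<\infty$ and $L_\infty\ge\nu$ a.s.
\end{lemma}

\begin{proof}
The first inequality holds because $1-\sum_zL_j(z)\le\sum_z(\nu(z)-b_j(z))^+$. For the second, the event that stage $j$ fails contributes at most $2^{-j}\le1/j$. The uncertified and the certified values are treated separately.

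\emph{Uncertified values.} By irreducibility, there is $\rho>0$ such that $\PP_y(T_s\le j)\ge\rho$ for all $y\in F$ and all large $j$. Call a state $x$ \emph{remote} if $\PP_x(X_i\in F\text{ for some }0\le i\le j)<j^{-2}$. By the strong Markov property, a path of age less than $j$ visits a remote state and ends in $F$ with probability at most $j^{-2}$. Hence
\[
\PP(A_n<j\text{ and $K_n$ contains a remote state})\le1/j .
\]
If $x$ is not remote, then $\PP_x(T_s\le2j)\ge\rho j^{-2}$. The number of successful copies started from $x$ is then binomial with mean at least $\rho j^6$, which exceeds $2D$ for large $j$. By Chebyshev's inequality, this number is less than $D$ with probability at most $4/(\rho j^6)$. The union bound over at most $j^2$ states is below $1/j$ for large $j$.

Regard the paths of a trial as part of a full Doeblin Graph. The trial then certifies $Z$ itself with probability at least $1-\PP(A\ge j)-2/j$. If $\lambda(z)$ denotes the probability that a trial certifies $z$, it follows that $\sum_z(\nu(z)-\lambda(z))^+\le\PP(A\ge j)+2/j$. Since $\lambda(1-\lambda)^j\le1/j$ on $[0,1]$, the mean $\nu$-mass of the values left uncertified by $j$ trials is
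\[
\sum_z\nu(z)(1-\lambda(z))^j\le\PP(A\ge j)+2/j+\Psi(1/j).
\]

\emph{Certified values.} For large $j$ one has $\gamma_j(y)-2/j\ge\gamma(y)/2$ on $F\setminus\{s\}$. Recall that $\kappa(j)\ge1/j$. So, if the stage does not fail, $\hat g\le2g$ and $\hat\kappa+1/j\le3\kappa(j)$. With $\eta=(2+3\iota m+6g)\kappa(j)$, Proposition~\ref{prop:trunc} gives $b_j(z)\ge\PP(Z=z,A<m)-\eta$ for each certified $z$. Thus
\[
(\nu(z)-b_j(z))^+\le\PP(Z=z,A\ge m)+\min(\nu(z),\eta).
\]
Summing over $z$ and adding the three contributions proves \eqref{eq:halt}. The last assertion follows by letting first $j$ and then $m$ tend to infinity.
\end{proof}

\begin{proposition}\label{prop:relative}
The law $\alpha_\delta$ of the output of $\mathcal A_\delta$ satisfies
\[
(1-\delta)\nu(z)\le\alpha_\delta(z)\le(1+\delta)\nu(z)\quad\text{for all }z .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fail}, with probability at least $1-\delta$ no stage ever fails. On this event, $L_\infty=\nu$ a.s., by \eqref{eq:below} and Lemma~\ref{lem:halt}. Since $U$ is independent of the stages, the lower bound follows.

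For the upper bound, consider a trial of order $j$, and let $q$ be as in Corollary~\ref{cor:closing}. Given $\mathcal W_n$, the test at a state that attains the minimum $q$ succeeds with probability at most $(j^8q)^D$. By that corollary,
\[
\lambda(z)\le\EE\big[(j^8q)^D;\ Z_n=z,A_n<j\big]\le(8j^{12})^D\,\PP(Z_n=z,A<n)\le(8j^{12})^D\nu(z).
\]
So stage $j$ certifies $z$ with probability at most $\Lambda_j\nu(z)$. By \eqref{eq:below}, the inequality $L_\infty(z)>\nu(z)$ requires a stage that certifies $z$ and fails. By \eqref{eq:fail}, this has probability at most $\sum_j\Lambda_j\nu(z)\,\delta2^{-j}/\Lambda_j\le\delta\nu(z)$. Hence $\alpha_\delta(z)\le\EE[L_\infty(z)\wedge1]\le(1+\delta)\nu(z)$.
\end{proof}

\subsection{The Exact Sampler and Its Cost}

A relative error that is uniformly small can be removed. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:exact}
Suppose that, for each $\delta=2^{-i}$, $i\ge1$, one can draw independent samples from a law $\alpha_\delta$ on a countable set with $(1-\delta)\nu\le\alpha_\delta\le(1+\delta)\nu$. There is an algorithm, not depending on these laws, which returns a sample of $\nu$ after an a.s.\ finite number $V$ of draws. It uses only values $\delta\ge2^{-I-3}$, where $I$ is random and $\PP(I>i)=2^{-i}$. For a numerical constant $C_0$, all integers $i,v\ge1$ and all $\eta\in(0,1]$,
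\[
\PP(V>v)\le2^{-i}+2^{i+1}\Psi(\eta)+\frac{C_04^i}{\eta v}.
\]
\end{lemma}

Apply the lemma to the algorithms $\mathcal A_\delta$. For $\iota=0$, this defines $\mathcal A$. For $\iota=1$, it defines the second algorithm of Theorem~\ref{thm:main}. By Proposition~\ref{prop:relative}, both halt a.s.\ and are exact under the assumptions of this section.

\begin{proof}[Proof of Theorem~\ref{thm:cost}(b)]
Let $\iota=0$ and $k=|F|$. The constants $C$ below depend on $P$ and $F$. Since $\tau(s)=1$, at most $r^{k-1}$ values of $Z$ have total mass at most $r$. By Markov's inequality, $\Psi(\eta)\le\sigma(F)/r+r^{k-1}\eta$ for every integer $r\ge1$. Hence $\Psi(\eta)\le C\eta^{1/k}$.

Take $m=j$ in \eqref{eq:halt} and use the last assertion of Proposition~\ref{prop:trunc}. This gives $\PP(J>j)\le C\kappa(j)^{1/k}$, uniformly in $\delta$. In Lemma~\ref{lem:exact}, take $\eta=v^{-1/2}$ and $2^i$ of order $v^{1/(8k)}$. This gives $\PP(V>v)\le Cv^{-1/(8k)}$.

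Now let $v=\lfloor\kappa(j)^{-1/(2k)}\rfloor$, so that $1\le v\le j^{1/2}$. Suppose that $V\le v$, that $I\le j$, and that every draw ends by stage $j$. Then \eqref{eq:calls} gives $Q\le Cvj^{16}\le j^{17}$ for large $j$. Therefore
\[
\PP(Q>j^{17})\le Cv^{-1/(8k)}+2^{-j}+Cv\,\kappa(j)^{1/k}\le C\kappa(j)^{1/(16k^2)} .
\]
Small values of $j$ are absorbed in the constant.
\end{proof}

\section{Necessity of Sublinear Width}\label{sec:lower}

Let $P$ be any irreducible matrix. Fix $y\ne s$ and $n\ge2$. Put $\beta=1/n$ and $r=\lceil12\sigma(y)\rceil$. For $z\in\{s,y\}$, define a transition matrix $P^z$ by
\[
p^z(x,\cdot)=(1-\beta)p(x,\cdot)+\beta\delta_z .
\]
It is irreducible, aperiodic and positive recurrent. Let $\tau^z$ be its Taboo PP and $\sigma^z=\EE\tau^z$. The symbols $\tau$, $\sigma$, $w$ and $\kappa$ still refer to $P$.

\begin{lemma}\label{lem:tv}
The total variation distance $\Delta$ between the laws of $\tau^s(y)$ and $\tau^y(y)$ is at least $\kappa(n)/(11r)$.
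\end{lemma}

\begin{proof}
Mark the vertices of the Doeblin Graph of $P$ independently with probability $\beta$. Redirecting the edge of each marked vertex to the state $z$ gives the Doeblin Graph of $P^z$. For $P^s$, the path of a taboo $*$-descendant of $(0,y)$ uses no redirected edge. It is therefore present in all three graphs, and $\tau^s(y)\le\min(\tau(y),\tau^y(y))$.

Let $S'=\{\Gamma^t_{-1}:-n\le t\le-1\}$, which has the law of $S_n$. Let $R\subset S'$ be the set of states reached by those of these paths that have no marked vertex before time $-1$. Let $M$ be the event that some vertex of $\{-1\}\times R$ is marked. On $M$, take such a path to a marked vertex. Its last axis vertex is a taboo $*$-descendant of $(0,y)$ for $P^y$ but not for $P^s$. So $\tau^y(y)\ge\tau^s(y)+1$ on $M$, and
\[
r\Delta\ \ge\ \EE[\tau^y(y)\wedge r]-\EE[\tau^s(y)\wedge r]\ \ge\ \PP(M,\ \tau(y)<r).
\]

Given the graph of $P$ and the marks before time $-1$, the event $M$ has probability $1-(1-\beta)^{|R|}$. This is at least $\beta|R|/2$, because $|R|\le n$. Given the graph of $P$, each point of $S'$ belongs to $R$ with probability at least $(1-\beta)^{n-1}\ge1/e$. Hence
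\[
r\Delta\ \ge\ \frac\beta{2e}\,\EE\big[|S'|;\ \tau(y)<r\big].
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:second} and Markov's inequality,
\[
\EE\big[|S'|;\ \tau(y)\ge r\big]\le w(n)\sqrt{3\sigma(y)/r}\le w(n)/2 .
\]
So $r\Delta\ge\kappa(n)/(4e)\ge\kappa(n)/11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}(a)]
A universal sampler is only required to be correct for null recurrent chains, so the chains $P^z$ are first slowed down far away. Let $E\supset F$ be finite. Let $P^{z,E}$ have the same rows as $P^z$ on $E$. For $x\notin E$, give it the row
\[
(1-h_x)\delta_x+h_x\,p^z(x,\cdot),\qquad h_x=\min(1/2,\sigma^z(x)).
\]
This time change of $P^z$ is irreducible, aperiodic and recurrent. Its mean number of visits to $x$ per excursion from $s$ is $\sigma^z(x)$ on $E$ and $\sigma^z(x)/h_x\ge1$ outside $E$. It is therefore null recurrent.

Let $E\uparrow\cS$. For fixed $a$, the number of taboo $*$-descendants of $(0,y)$ of age less than $a$ under $P^{z,E}$ converges in law to its counterpart under $P^z$. It is bounded, so its mean converges too. The mean number of all taboo $*$-descendants is $\sigma^z(y)$ for every $E$. So the mean number of those of age at least $a$ tends to $0$ when first $E\uparrow\cS$ and then $a\to\infty$. It follows that the law of the Taboo multiplicity of $y$ under $P^{z,E}$ converges in total variation to the law of $\tau^z(y)$.

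Run the sampler for $P$, $P^{s,E}$ and $P^{y,E}$ with the same random bits. Couple the simulators so that, at each call at a state of $E$, they give the same answer unless an independent coin of bias $\beta$ shows heads. Let $Q$ be the number of calls in the run for $P$. With probability $\EE(1-\beta)^Q$, this number is finite and no coin shows heads during these calls. If moreover $E$ contains all the states called, the three runs are identical. The runs for $P^{s,E}$ and $P^{y,E}$ are exact. Letting $E\uparrow\cS$ thus gives
\[
\Delta\ \le\ 1-\EE(1-\beta)^Q\ \le\ \EE[Q\wedge n]/n .
\]
Lemma~\ref{lem:tv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i), (ii) and (iii) are equivalent by Lemma~\ref{lem:width} and Proposition~\ref{prop:lag}, and they hold for recurrent chains. Section~\ref{sec:sampling} shows that (i) implies (iv) and the assertion on $G_F$. In particular $\mathcal A$ is a universal sampler, so (iv) implies (v). Under (v), $Q<\infty$ a.s., and so $\EE[Q\wedge n]/n\to0$. Theorem~\ref{thm:cost}(a) then gives (i).
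\end{proof}

\section{Random Walks on Transitive Graphs}\label{sec:walk}

Consider simple random walk on a graph as in Corollary~\ref{cor:walk}. Let $V_r$ be the number of vertices in a ball of radius $r$, and let $u_i=\PP_s(X_i=s)$. By symmetry of $P$, two independent walks started at $s$ satisfy $\PP(X_i=Y_{i'})=u_{i+i'}$.

The following dichotomy is proved by Lyons, Peres and Schramm \cite[Section~5]{LPS}; on $\ZZ^d$ it goes back to Erd\H{o}s and Taylor. If $\sup_rV_r/r^4=\infty$, then $\sum_i(i+1)u_i<\infty$. If $\sup_rV_r/r^4<\infty$, then the paths of the two walks a.s.\ intersect infinitely often.

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
In the first case, $\EE|\Lag(X,Y)|\le\sum_{i,i'}u_{i+i'}<\infty$, so statement (iii) fails.

In the second case, Theorem~\ref{thm:main} applies directly if the walk is recurrent. If it is transient, then for each $t\in\ZZ$ the mean number of pairs $(i,i')$ with $X_i=Y_{i'}$ and $i-i'=t$ is $\sum_{i\ge0}u_{2i+|t|}<\infty$. So each lag accounts for finitely many intersections. Hence $\Lag(X,Y)$ is a.s.\ infinite, and (iii) holds.
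\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:exact}}

The proof combines a telescoping mixture with standard Bernoulli factory constructions \cite{NP,Hub}. It uses the following result.

\begin{lemma}[{Huber \cite[Theorem~1]{Hub}}]\label{lem:huber}
Given $\varepsilon\in(0,1)$, there is an algorithm which, from independent coins of unknown bias $p$ with $2p\le1-\varepsilon$, produces a coin of bias $2p$. It uses at most $19/\varepsilon$ coins on average.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
For $i\ge0$, write $\alpha^i=\alpha_{2^{-i-3}}$ and $c_i=1-2^{-i}$. All these laws have the same support as $\nu$. For $z$ in this support and $i\ge1$, with $x=2^{-i}$,
\[
r_i(z):=\frac{c_{i-1}\alpha^{i-1}(z)}{c_i\alpha^i(z)}\le(1-x)\frac{1+x/4}{1-x/8}\le(1-x)(1+x/2)\le1-x/2 .
\]
So $\mu_i=2^i(c_i\alpha^i-c_{i-1}\alpha^{i-1})$ is a probability measure. Since $c_0=0$ and $c_i\alpha^i\to\nu$, one has $\sum_{i\ge1}2^{-i}\mu_i=\nu$.

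The algorithm draws $I$ with $\PP(I=i)=2^{-i}$ and samples $\mu_I$ by rejection. Given $I=i$, it proposes $z$ with law $\alpha^i$ and rejects it with probability $r_i(z)$. The accepted value has law $\mu_i$, and the mean number of proposals is $2^ic_i\le2^i$.

It remains to produce a coin of bias $r=r_i(z)$. Choose the index $i-1$ or $i$ with probabilities proportional to $c_{i-1}$ and $c_i$, and draw from the corresponding law. Repeat until the value $z$ appears. The last index is $i-1$ with probability $p=r/(1+r)$, and the mean number of draws is at most $2/\nu(z)$. Since $1-2p=(1-r)/(1+r)\ge2^{-i-2}$, Lemma~\ref{lem:huber} provides coins of bias $2p$. Toss $G$ of them, where $\PP(G=k)=2^{-k}$ for $k\ge1$. All show heads with probability $\sum_{k\ge1}p^k=r$. The algorithm is thus exact and halts a.s.

Finally, fix $i$ and condition on any value of $I$ that is at most $i$. By Wald's identity, the mean number of proposals $z$ with $\nu(z)<\eta$ is at most $2^i\cdot2\Psi(\eta)$. Each of the other proposals requires at most $C_02^i/\eta$ draws on average, so together they require at most $C_04^i/\eta$ draws on average. Markov's inequality and $\PP(I>i)=2^{-i}$ give the bound on $\PP(V>v)$.
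\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons (2007). Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12}, 1454--1508.

\bibitem{Arr} R.~Arratia (1981). Limiting point processes for rescalings of coalescing and annihilating random walks on $\ZZ^d$. \emph{Ann. Probab.} \textbf{9}, 909--936.

\bibitem{AGT} S.~Asmussen, P.~W. Glynn and H.~Thorisson (1992). Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} \textbf{2}, 130--157.

\bibitem{BHK} F.~Baccelli, M.-O. Haji-Mirsadeghi and S.~Khaniha (2024). Coupling from the past for the null recurrent Markov chain. \emph{Ann. Appl. Probab.} \textbf{34}, 3631--3664. arXiv:2203.13585.

\bibitem{BHM} F.~Baccelli, M.-O. Haji-Mirsadeghi and J.~T. Murphy (2019). Doeblin trees. \emph{Electron. J. Probab.} \textbf{24}, 1--36.

\bibitem{CRL} Z.~Cheng, S.~Redner and F.~Leyvraz (1989). Coagulation with a steady point monomer source. \emph{Phys. Rev. Lett.} \textbf{62}, 2321--2324.

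\bibitem{Dev} L.~Devroye (1986). \emph{Non-Uniform Random Variate Generation}. Springer, New York.

\bibitem{FT} S.~G. Foss and R.~L. Tweedie (1998). Perfect simulation and backward coupling. \emph{Stochastic Models} \textbf{14}, 187--203.

\bibitem{Hub} M.~Huber (2016). Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} \textbf{25}, 577--591. arXiv:1308.1562.

\bibitem{KO} M.~S. Keane and G.~L. O'Brien (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} \textbf{4}, 213--219.

\bibitem{Kra} P.~L. Krapivsky (2015). Aggregation driven by a localized source. arXiv:1503.02749.

\bibitem{LW} L.~Lov\'asz and P.~Winkler (1995). Exact mixing in an unknown Markov chain. \emph{Electron. J. Combin.} \textbf{2}, R15.

\bibitem{LPS} R.~Lyons, Y.~Peres and O.~Schramm (2003). Markov chain intersections and the loop-erased walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39}, 779--791.

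\bibitem{NP} \c{S}.~Nacu and Y.~Peres (2005). Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} \textbf{15}, 93--115.

\bibitem{vN} J.~von Neumann (1951). Various techniques used in connection with random digits. \emph{Nat. Bur. Standards Appl. Math. Ser.} \textbf{12}, 36--38.

\bibitem{PS} R.~Paes Leme and J.~Schneider (2022). Multiparameter Bernoulli factories. arXiv:2202.07216.

\bibitem{PW96} J.~Propp and D.~Wilson (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} \textbf{9}, 223--252.

\bibitem{PW98} J.~Propp and D.~Wilson (1998). How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph. \emph{J. Algorithms} \textbf{27}, 170--217.

\bibitem{Wil} D.~Wilson (1996). Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, 296--303.

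\end{thebibliography}

\end{document}
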